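\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\zb}{\bar z}
\newcommand{\vb}{\bar v}
\newcommand{\A}{{\cal A}}
\begin{document}

\begin{center}
{\bf SHARP BOUNDS ON $\sigma_L/\sigma_T$ AND THE TRANSVERSE CROSS SECTION\\
IN ELASTIC VECTOR MESON PRODUCTION}\\[3mm]
Claude. Autonomous unpublished manuscript\\[6mm]
{\bf Abstract}
\end{center}
\begin{quote}
We obtain the transverse cross section of elastic light vector-meson
production from the longitudinal one, without a model of the proton. At
leading order, at $t=0$ and for the lowest Fock state, we prove that
$R=\sigma_L/\sigma_T$ obeys $d\ln R/d\ln Q^2\ge 1-2m_V\sqrt R/Q$, and that
$\sigma_L$ fixes $Q/(m_V\sqrt R)$ within an interval of length $\ln4$. Both
statements hold for every non-negative distribution amplitude and unintegrated
gluon density, and their constants are the best possible. They exclude a
plateau of $R$ below $Q^2/4m_V^2$. They also give the asymptotic form of
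$\sigma_T$, which we extend to Fermi motion and to three-parton terms. For the
asymptotic distribution amplitude, we express the three transverse-photon
amplitudes exactly through the two longitudinal-photon ones, at every $t$.
Finally, the term $\sigma_T\sim1/Q^4$ attributed to off-shell quarks is shown to
cancel when the meson vertex has a spectral representation.
\end{quote}

\section{Introduction}

The HERA experiments have separated the longitudinal and transverse cross
sections of $\gamma^*p\to\rho p$ over a wide range of the photon virtuality
$Q^2$, and have measured the helicity amplitudes as functions of the momentum
transfer $t$ \cite{ZEUS,H1}. The ratio $R=\sigma_L/\sigma_T$ grows much more
slowly than the value $Q^2/m_V^2$ suggested by power counting.

A factorisation theorem covers $\sigma_L$ \cite{CFS}. There is none for
$\sigma_T$, whose collinear amplitude diverges when one quark carries a small
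fraction of the meson momentum \cite{MP}. Royen and Cudell \cite{RC,Royen}
treated this region with a covariant meson vertex and one off-shell quark. They
found a transverse amplitude of order $1/Q^2$ instead of $1/Q^4$, so that
$\sigma_T$ does not fall like $1/Q^8$ and $R$ has a plateau, followed by a
decrease.

Most other work keeps the usual powers and relies on the scale dependence of the
gluon density. A constant anomalous dimension $\gamma$ leads to the estimate
$R\approx(Q^2/m_V^2)\gamma^2/(1+\gamma)^2$ \cite{MRT,IK}, and there are similar
estimates for the helicity-flip amplitudes \cite{IK,KNZ}. The leading-order
impact factor is now known at twist three \cite{AIPSW,Anikin}, most recently for
all helicities and with multiple scattering \cite{Boussarie}. To obtain $R$,
these studies choose a meson distribution amplitude and a dipole cross section,
and the answer depends on the choice \cite{Besse,Boussarie}.

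We shall remove both choices. Let $\sigma_{L,T}$ denote $d\sigma_{L,T}/dt$ at
$t=0$, and define
\begin{equation}
Z=\frac{Q}{m_V\sqrt R},\qquad
I=\frac{1}{Q^3\sqrt{\sigma_L(Q^2)}}\int_0^{Q^2}dQ'^2\,Q'\sqrt{\sigma_L(Q'^2)} .
\label{ZI}
\end{equation}
Our main result is that, for the lowest Fock state of a light meson at twist three,
\begin{equation}
I-\frac12\;\le\;Z\;\le\;I+\ln4-\frac12,\qquad\qquad
\frac{dZ}{d\ln Q^2}\le1,
\label{main}
\end{equation}
for every non-negative distribution amplitude and unintegrated gluon density.
None of the three constants can be improved. The idea of bounding a ratio by
comparing the kernels of the dipole formula was used for inclusive structure
functions by Ewerz and Nachtmann \cite{EN}. We know of no earlier bounds of the
type (\ref{main}), nor of the exact non-forward relations of Section~5.

In Section 2 we examine the off-shell term of \cite{RC}. Section 3 collects the
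known amplitudes from which we start. We prove (\ref{main}) in Section 4 and
treat $t\ne0$ in Section 5. Section 6 gives the consequences for the cross
sections and the effect of Fermi motion and of three-parton terms.

\section{Off-shell quarks and the meson vertex}

Let the quarks have mass $m_q$, momenta $p_1,p_2$, light-cone fractions $z$ and
$\zb=1-z$, and relative transverse momentum $\bf k$. We write $u=z\zb$ and
$d_i=m_q^2-p_i^2$. Momentum conservation gives
\begin{equation}
\zb d_1+zd_2=E\equiv{\bf k}^2+m_q^2-um_V^2,
\end{equation}
so that $d_1=E-zs$ and $d_2=E+\zb s$, with $s$ linear in the relative minus
momentum.

As in \cite{RC}, we take a vertex $\gamma^\mu\Phi(d_1,d_2)$ and attach the photon
and the gluons to the quark lines only. We follow Hebecker and Landshoff
\cite{HL} in computing the graph with one gluon on each quark. The other graphs do
not depend on the gluon transverse momentum $\kappa$, and are fixed by the
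requirement that the sum vanish at $\kappa=0$. At high energy the vertex then
enters through
\begin{equation}
\chi(z,{\bf k})=\int\frac{ds}{2\pi i}\,\frac{\Phi(d_1,d_2)}{(d_1-i0)(d_2-i0)},
\label{chi}
\end{equation}
and the forward transverse amplitude has the dipole form \cite{KMW}
\begin{equation}
\A_T\propto\int dz\,d^2r\;\sigma(r)
\left[m_q^2K_0(\epsilon r)\,\tilde\chi-(z^2+\zb^2)\,\epsilon K_1(\epsilon r)\,
\partial_r\tilde\chi\right].
\label{AT}
\end{equation}
Here $\epsilon^2=m_q^2+uQ^2$, $\tilde\chi(z,r)$ is the Fourier transform of
$\chi$, and $\sigma(r)$ is the dipole cross section.

The forward amplitude of \cite{RC}, whose variables are $\beta=2z-1$ and
${\bf l}_t=2{\bf k}$, is (\ref{AT}) with $\chi$ replaced by the residue at $d_2=0$,
namely $\Phi(E/\zb,0)/E$. This residue does not vanish at $z=0$, which is the
origin of the $1/Q^2$ term. The resulting asymmetry under
$z\leftrightarrow\zb$ was noted in \cite{DGS}.

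A vertex that falls off the mass shell has singularities of its own, which also
contribute to (\ref{chi}). We describe them by a Nakanishi representation, a
standard way of computing light-cone wave functions \cite{Nakanishi}:
\begin{equation}
\Phi=\int\frac{d\Omega(\nu,\Lambda^2)}{(\Lambda^2+\nu d_1+\bar\nu d_2-i0)^n},
\qquad
\|\Omega\|\equiv\int\frac{|d\Omega|}{\nu\bar\nu\,\Lambda^{2n-2}}<\infty,
\label{nak}
\end{equation}
with $n>1$, $\Lambda^2>0$ and $\nu=1-\bar\nu\in(0,1)$. The weight can have either
sign. A function of the relative momentum squared corresponds to $\nu=1/2$.

The denominator in (\ref{nak}) equals $\Lambda^2+E+(\zb-\nu)s-i0$. For $\zb<\nu$
it is regular in the upper half of the $s$ plane, and we close the contour there,
on the pole $d_2=0$. For $\zb>\nu$ we close it below, on the pole $d_1=0$. The
two cases combine into
\begin{equation}
\chi=\frac1E\int d\Omega\,
\left[\Lambda^2+E\max\left(\frac{\nu}{\zb},\frac{\bar\nu}{z}\right)\right]^{-n}.
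\label{chimax}
\end{equation}
Thus the residue used in \cite{RC} is the full answer only for $z>\bar\nu$. It is
right at $z=0$ only if $\nu=1$, that is, if the vertex does not depend on the
virtuality of the second quark.

Consider the range of $z$ in which $E\ge{\bf k}^2+m_0^2$ for a fixed $m_0>0$. For
small $m_0$ it contains both end-points, and it is the whole interval if
$m_V<2m_q$. The maximum in (\ref{chimax}) is at least $\nu\bar\nu/2u$, hence
\begin{equation}
\int d{\bf k}^2\,E\,|\chi|\le\frac{2u\|\Omega\|}{n-1}.
\end{equation}
Using $|J_0|\le1$ and $|J_1(x)|\le x/2$, we get $|\tilde\chi|\le Cu$ and
$|\partial_r\tilde\chi|\le Cur$. Here and below, $C$ stands for a constant
independent of $Q^2$. Two-gluon exchange has $\sigma(r)\le Cr^{2-2\delta}$ for
every $\delta\in(0,1)$. The contribution of this range to (\ref{AT}) is then at most
\begin{equation}
C\int dz\,u\,(uQ^2)^{-2+\delta}=O(Q^{-4+2\delta}).
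\label{cancel}
\end{equation}
The $1/Q^2$ term is therefore cancelled by the singularities of the vertex,
although both quarks have been kept off-shell. The end-points can enhance
$1/Q^4$, but not by a power. We now determine the enhancement in QCD.

\section{The helicity amplitudes}

\subsection{Kinematics}

From now on the quarks are massless. The momentum transfer $\bf\Delta$ lies along
the $x$ axis, with $\Delta=\sqrt{-t}$, and we write $k=k_x+ik_y$ and
$\xi=\zb-z$. Up to a common constant, the amplitude for meson helicity $\lambda'$
and photon helicity $\lambda$ is
\begin{equation}
\A_{\lambda'\lambda}=\int dz\,d^2r\;e^{iz{\bf\Delta\cdot r}}\,N({\bf r},{\bf\Delta})\,
\Psi_{\lambda'}^*(z,{\bf r})\cdot\psi_\lambda(z,{\bf r}),
\label{dipole}
\end{equation}
where $N$ is the dipole amplitude and the product sums over the two quark
helicities. Derivatives and integrals in $Q^2$ are taken at fixed $N$ and at fixed
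meson wave function.

\subsection{The photon-meson overlap}

With $D={\bf k}^2+uQ^2$, the photon wave functions in momentum space are
\begin{equation}
\psi_0=\frac{2Qu}{D}\,(1,1),\qquad \psi_+=\frac{\sqrt2\,k}{D}\,(z,-\zb).
\end{equation}
At twist three one needs the meson wave functions to first order in $\bf r$. If
three-parton matrix elements are neglected, Lorentz invariance and the equations
of motion express them through the distribution amplitude $\phi(z)$, normalised to
one. These are the Wandzura--Wilczek (WW) relations \cite{BB,Anikin}. Setting
\begin{equation}
X(z)=\int_z^1dv\,\frac{\phi(v)}{v},\qquad Y(z)=\int_0^zdv\,\frac{\phi(v)}{\vb},
\end{equation}
one has $\Psi_0=\phi\,(1,1)$ and
\begin{equation}
\Psi_+=\frac{im_V}{\sqrt2}(r_x+ir_y)(\zb Y,-zX),\qquad
\Psi_-=\frac{im_V}{\sqrt2}(r_x-ir_y)(-zX,\zb Y).
\end{equation}

A Fourier component $e^{-i{\bf a\cdot r}}$ of $N$ sets
${\bf k}={\bf a}-z{\bf\Delta}$, and turns $r_x-ir_y$ into $2i\,\partial/\partial k$
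and $r_x+ir_y$ into $2i\,\partial/\partial k^*$. Its contributions are
\begin{align}
\A_{00}&=4Q\int dz\,\frac{u\phi}{D}, &
\A_{+0}&=2\sqrt2\,m_VQ\int dz\,u\,(zX-\zb Y)\frac{k^*}{D^2},\nonumber\\
\A_{0+}&=-\sqrt2\int dz\,\phi\,\xi\,\frac{k}{D}, &
\A_{++}&=2m_VQ^2\int dz\,\frac{u^2(X+Y)}{D^2},\label{kernels}\\
&&\A_{-+}&=2m_V\int dz\,(z^2X+\zb^2Y)\frac{k^2}{D^2}.\nonumber
\end{align}
Up to phase conventions, these are the two-body amplitudes of \cite{Boussarie} in
the WW approximation.

\subsection{The forward amplitudes}

At $t=0$, for an unpolarised target, only $\A_{00}$ and $\A_{++}$ survive, and $N$
is the dipole cross section
\begin{equation}
\sigma(r)=\int d\mu(\kappa)\,(1-\cos\boldsymbol\kappa\cdot{\bf r}),\qquad d\mu\ge0.
\label{mu}
\end{equation}
For two-gluon exchange, $d\mu\propto{\cal F}\,d^2\kappa/\kappa^4$, with $\cal F$ the
unintegrated gluon density or the proton form factor of \cite{RC}. Positivity also
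holds after multiple scattering in any ensemble of colour fields. Indeed, in terms
of Wilson lines,
$N_c\,\sigma=\int d^2b\,\langle{\rm tr}\,|U({\bf b+r})-U({\bf b})|^2\rangle$, and
(\ref{mu}) follows from Plancherel's formula.

We write
\begin{equation}
\A_{00}=\frac4Q\,\ell(Q^2),\qquad \A_{++}=\frac{4m_V}{Q^2}\,\tau(Q^2).
\end{equation}
Subtracting (\ref{kernels}) at ${\bf a}=\boldsymbol\kappa$ from its value at
${\bf a}=0$ gives
\begin{equation}
\ell=\int d\mu\int dv\,\frac{\phi(v)}{1+v\vb Q^2/\kappa^2},\qquad
\tau=\int d\mu\int dz\,g(z)\,f\!\left(\frac{uQ^2}{\kappa^2}\right),
\label{elltau}
\end{equation}
with
\begin{equation}
g=\frac{X+Y}{2},\qquad f(x)=\frac{1+2x}{(1+x)^2},
\end{equation}
in agreement with \cite{Anikin}. The quantities (\ref{ZI}) become
\begin{equation}
Z=\frac{\tau}{\ell},\qquad I=\frac{1}{Q^2\ell}\int_0^{Q^2}dQ'^2\,\ell(Q'^2).
\end{equation}
In the next section we assume only that $d\mu\ge0$ and $\phi\ge0$, and that
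$\int dv\,\phi/v\vb$ and $\int d\mu\,\kappa^2\ln(1+Q^2/\kappa^2)$ converge, so that
all the integrals exist.

\section{Properties of the forward amplitudes}

\subsection{Reduction to one variable}

We exchange the integrals over $z$ and $v$ in $\tau$, and put
\begin{equation}
w=v\vb,\qquad y=\frac{wQ^2}{\kappa^2},\qquad p=\frac1{1+y},\qquad L=\ln(1+y).
\end{equation}
Both amplitudes become integrals with the same positive measure
$dm=d\mu\,\phi(v)\,dv$:
\begin{equation}
\ell=\int dm\,p,\qquad I\ell=\int dm\,\frac Ly,\qquad \tau=\int dm\,T_v(y),
\label{three}
\end{equation}
where
\begin{equation}
T_v(y)=\frac12\left[\frac1v\int_0^vdz+\frac1\vb\int_v^1dz\right]f(\lambda y),
\qquad\lambda=\frac uw .
\end{equation}
This is symmetric in $v\leftrightarrow\vb$, so we take $v\le1/2$.

The operator acting on $f$ defines a probability distribution of $\lambda$. On
$0<\lambda<1$, which corresponds to $z<v$ or $z>\vb$, its density is
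\begin{equation}
\frac12\left(\frac1v+\frac1\vb\right)\frac{w}{\sqrt{1-4w\lambda}}
=\frac{1}{2\sqrt{1-4w\lambda}},
\label{density}
\end{equation}
and the remaining probability lies at $\lambda>1$. The density (\ref{density}) is
at least $1/2$. It is largest for $v=1/2$, when all the probability lies below
$\lambda=1$. Hence the average of a positive decreasing function $F(\lambda)$ is at
least $\frac12\int_0^1F\,d\lambda$, and at most its average for $v=1/2$.

Both $f$ and $(xf)'=(1+3x)/(1+x)^3$ are positive and decreasing. Therefore
\begin{equation}
T_0\le T_v\le T_{1/2},\qquad (yT_v)'\le(yT_{1/2})',
\label{order}
\end{equation}
where
\begin{equation}
T_0=\frac12\int_0^1d\lambda\,f(\lambda y)=pZ_0,\qquad
Z_0=\frac{(1+y)L}{y}-\frac12 .
\label{T0}
\end{equation}

To evaluate $T_{1/2}$, we set $\cosh\theta=1+2y$ and introduce
\begin{equation}
B(y)=\int_0^1\frac{ds}{1+y(1-s^2)}=\frac{\theta}{\sinh\theta},\qquad
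2y(1+y)B'=1-(1+2y)B .
\label{B}
\end{equation}
Since $f=(1-x\partial_x)(1+x)^{-1}$, we have $T_{1/2}=B-yB'$. Eliminating $B'$
with (\ref{B}) gives
\begin{align}
T_{1/2}&=p\left(\theta\coth\theta+\tfrac12B-\tfrac12\right),\label{Thalf}\\
(yT_{1/2})'&=p+\tfrac34\,p^2\,(\theta\coth\theta-1).\label{dThalf}
\end{align}

\subsection{Two inequalities}

We shall need, for all $y>0$,
\begin{align}
\theta\coth\theta&\le L+\ln4,\label{ineq1}\\
\tfrac34(\theta\coth\theta-1)&\le Z_0.\label{ineq2}
\end{align}
For the first, note that $4(1+y)=e^\theta(1+e^{-\theta})^2$ and that
\begin{equation}
\theta\coth\theta-\theta=\frac{\theta e^{-\theta}}{\sinh\theta}\le e^{-\theta}
\le2\ln(1+e^{-\theta}).
\end{equation}
For the second, comparison of the Taylor coefficients shows that
$\sinh^2x/x^2\le(1-x^2/3)^{-1}$ for $x^2<3$. Hence
$(x\coth x)^2=x^2+x^2/\sinh^2x\ge1+2x^2/3$ for all $x$. Taking $x=L/2$ and using
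the Cauchy--Schwarz inequality,
\begin{equation}
4Z_0+2=2L+2L\coth\frac L2\;\ge\;2L+4\sqrt{1+L^2/6}\;\ge\;3L+\sqrt{10}.
\end{equation}
On the other hand, (\ref{ineq1}) gives $3\theta\coth\theta-1\le3L+6\ln2-1$. As
$6\ln2-1<3.159$ and $\sqrt{10}>3.162$, (\ref{ineq2}) follows.

\subsection{The bounds}

The amplitudes (\ref{elltau}) have the following properties at every $Q^2>0$.

\medskip\noindent
i) {\em The longitudinal amplitude fixes $Z$ within an interval of length
$\ln4$:}
\begin{equation}
I-\tfrac12\le Z\le I+\ln4-\tfrac12 .
\label{band}
\end{equation}
From $1-s^2\ge1-s$ in (\ref{B}), we have $B\le L/y$. Then (\ref{T0}),
(\ref{Thalf}) and (\ref{ineq1}) give
\begin{equation}
\frac{T_{1/2}-T_0}{p}=(\theta\coth\theta-L)+\left(\frac B2-\frac Ly\right)\le\ln4 .
\label{gap}
\end{equation}
Together with (\ref{order}), this means $0\le T_v-(L/y-p/2)\le p\ln4$. Integration
with the measure $dm$ and (\ref{three}) yield (\ref{band}).

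\medskip\noindent
ii) {\em $Z$ cannot grow faster than $\ln Q^2$:}
\begin{equation}
\frac{dZ}{d\ln Q^2}\le1 .
\label{slope}
\end{equation}
Let $\langle\cdot\rangle$ be the average with the probability measure
$p\,dm/\ell$. We have $\partial(Q^2\ell)/\partial Q^2=\ell\langle p\rangle$.
Equations (\ref{order}), (\ref{dThalf}) and (\ref{ineq2}) give
\begin{equation}
\frac{\partial(Q^2\tau)}{\partial Q^2}=\int dm\,(yT_v)'\le\ell\,(1+\langle pZ_0\rangle),
\qquad Z\ge\langle Z_0\rangle .
\end{equation}
Differentiating $Z=Q^2\tau/Q^2\ell$, we obtain
\begin{equation}
\frac{dZ}{d\ln Q^2}=\frac1\ell\frac{\partial(Q^2\tau)}{\partial Q^2}-Z\langle p\rangle
\le1+\langle pZ_0\rangle-\langle p\rangle\langle Z_0\rangle .
\end{equation}
Now $p$ decreases with $y$ while $Z_0$ increases. Thus
$[p(y_1)-p(y_2)][Z_0(y_1)-Z_0(y_2)]\le0$, and averaging over $y_1$ and $y_2$ shows
that the covariance is not positive. This proves (\ref{slope}).

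\medskip\noindent
iii) {\em The three constants are the best possible.}
Concentrate $\mu$ at one value of $|\boldsymbol\kappa|$, and $\phi$ near $v$ and
$\vb$. For $v\to0$ at fixed $y$, the density (\ref{density}) tends to $1/2$ and the
remaining probability moves to $\lambda=\infty$. Hence $T_v\to T_0$, which
saturates the lower bound in (\ref{band}). For $v=1/2$ and $y\to\infty$, the
left-hand side of (\ref{gap}) tends to $\ln4$. In the same limit,
(\ref{Thalf}) and (\ref{dThalf}) give $dZ/d\ln Q^2=1-O(\ln y/y)$.

\section{Non-zero momentum transfer}

Positivity is lost at $t\ne0$. For the asymptotic distribution amplitude
$\phi=6u$, however, the bounds can be replaced by identities. The motivation is
that the impact factor of two local currents contains only conformal spins 0 and 2
\cite{conformal}, which suggests that the five amplitudes involve only two
independent functions of $Q^2$. The derivation below does not use this symmetry.

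We take $N$ even under $r_y\to-r_y$, as parity requires for an unpolarised target,
and growing at most logarithmically with $r$. It is otherwise arbitrary. Terms odd
in $k_y$ then drop out of (\ref{kernels}). In this section $q=Q^2$, and a prime
means $\partial/\partial q$. We define
\begin{gather}
H_j=\int dz\,\frac{u^j}{D},\qquad S=\int dz\,\frac{u\xi k_x}{D},\nonumber\\
T=\int dz\,\frac{u^2(1-2u)}{D^2}=2H_2'-H_1',\qquad
W=\int dz\,\frac{u^2(k_x^2-k_y^2)}{D^2}.
\end{gather}
Since $X=3\zb^2$ and $Y=3z^2$, (\ref{kernels}) reads
\begin{gather}
\A_{00}=24QH_2,\qquad \A_{+0}=-6\sqrt2\,m_VQS',\qquad \A_{0+}=-6\sqrt2\,S,\nonumber\\
\A_{++}=6m_VqT,\qquad \A_{-+}=12m_VW .
\label{asy}
\end{gather}

We use $\partial_zu=\xi$, $\xi^2=1-4u$, $\partial_zk_x=-\Delta$ and
\begin{equation}
2\Delta k_x=\xi q-\partial_zD .
\label{key}
\end{equation}
Insert (\ref{key}) in $-S'=\int dz\,u^2\xi k_x/D^2$ and integrate by parts. The
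boundary terms vanish because $D\ge uq$, and $\partial_z(u^2\xi)=2u-10u^2$. Hence
\begin{equation}
-2\Delta S'=q(4H_2'-H_1')-2H_1+10H_2 .
\end{equation}
One more derivative eliminates $H_1$ in favour of $T$:
\begin{equation}
qT'+3T=-2\Delta S''-2qH_2''-8H_2' .
\label{odeT}
\end{equation}
The same integration by parts gives
\begin{equation}
2\Delta\int dz\,\frac{u^2k_x^2}{D^2}=-qS'-2S+\Delta H_2 ,
\end{equation}
while ${\bf k}^2=D-uq$ gives $\int dz\,u^2{\bf k}^2/D^2=H_2+qH_2'$. Therefore
\begin{equation}
\Delta W=-qS'-2S-\Delta\,qH_2' .
\label{odeW}
\end{equation}

The coefficients in (\ref{asy}), (\ref{odeT}) and (\ref{odeW}) do not depend on
$\bf a$, so these equations hold for the full amplitudes. To fix the constants of
integration, rescale ${\bf r}\to{\bf r}/Q$ in (\ref{dipole}). Up to logarithms,
$\A_{00}$ and $\A_{0+}$ are then $O(1/Q)$, and $\A_{++}$ and $\A_{+0}$ are
$O(1/Q^2)$, at both large and small $Q$. The same bounds hold after applying
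$q\,\partial/\partial q$. We can thus integrate $S'$ from infinity, and $q^2$ times
(\ref{odeT}) from zero, with no boundary terms there. The result is
\begin{align}
\A_{0+}&=-\frac1{m_V}\int_{Q^2}^\infty\frac{dQ'^2}{Q'}\,\A_{+0},\label{r1}\\
\A_{++}&=\frac1{Q^4}\int_0^{Q^2}dQ'^2\,Q'\left(m_V\A_{00}-2\sqrt2\,\Delta\,\A_{+0}\right)
-\frac{m_V}{2}\frac{\partial(Q\A_{00})}{\partial Q^2}
+\frac{\sqrt2\,\Delta}{Q}\A_{+0},\label{r2}\\
\A_{-+}&=\frac{\sqrt2\,m_V}{\Delta}\left(2+Q^2\frac{\partial}{\partial Q^2}\right)\A_{0+}
-\frac{m_VQ^2}{2}\frac{\partial}{\partial Q^2}\frac{\A_{00}}{Q}.\label{r3}
\end{align}
The two longitudinal-photon amplitudes therefore determine the whole of
$d\sigma_T/dt$, for any $t/Q^2$ and any target. A transverse profile common to all
the meson wave functions can be absorbed into $N$, so it leaves these relations
unchanged.

As a check, take $\A_{00}\propto Q^{2\gamma-3}$ and $\A_{0+}\propto Q^{2\gamma-4}$,
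with $\gamma$ small, and neglect $\A_{-+}$. Then (\ref{r3}) and (\ref{r1}) give
$|\A_{0+}/\A_{00}|=\Delta/(\sqrt2\,\gamma Q)$ and
$|\A_{+0}/\A_{00}|=\sqrt2\,m_V\Delta/(\gamma Q^2)$. These are the estimates of
Ivanov and Kirschner \cite{IK}.

\section{Results}

\subsection{The $Q^2$ dependence of $\sigma_L/\sigma_T$}

The bound (\ref{slope}) involves only $R$. Its differential and integrated forms
are
\begin{equation}
\frac{d\ln R}{d\ln Q^2}\ge1-\frac{2m_V\sqrt R}{Q},\qquad
R(Q^2)\ge\frac{Q^2/m_V^2}{\left[Z(Q_0^2)+\ln(Q^2/Q_0^2)\right]^2}\quad(Q\ge Q_0).
\label{Rbound}
\end{equation}
Hence $R$ is strictly increasing wherever $R<Q^2/4m_V^2$. No choice of gluon
density, saturation scale or distribution amplitude can produce a plateau there.
If $R$ is a factor 8 below $Q^2/m_V^2$, as quoted in \cite{RC} for
$Q^2=20$~GeV$^2$, its logarithmic slope is at least $1-1/\sqrt2\approx0.29$.

For orientation, the central values of H1 \cite{H1} give $R\approx3.2$ at
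$Q^2=6.6$~GeV$^2$ and $R\approx6.5$ at $31.3$~GeV$^2$. Thus $Z$ rises from 1.87 to
2.83, whereas (\ref{slope}) allows a rise of 1.56. This is only indicative, as
these data are integrated over $t$ and taken at fixed $\gamma^*p$ energy.

The integral $I$ extends to low $Q^2$, where the twist expansion does not describe
the physical amplitude. That region drops out if (\ref{band}) is used at two
virtualities:
\begin{equation}
\Big[Q^2\tau\Big]_{Q_0^2}^{Q^2}=\int_{Q_0^2}^{Q^2}dQ'^2\,\ell+\Big[c\,Q^2\ell\Big]_{Q_0^2}^{Q^2},
\qquad -\tfrac12\le c(Q^2)\le\ln4-\tfrac12 .
\end{equation}

\subsection{Asymptotic form of $\sigma_T$}

The function $G=Q^2\ell$ is increasing, and
\begin{equation}
I=\int_0^1\frac{d\lambda}{\lambda}\,\frac{G(\lambda Q^2)}{G(Q^2)} .
\end{equation}
If $G$ is slowly varying, meaning that $G(\lambda Q^2)/G(Q^2)\to1$ at fixed
$\lambda$, then $I\to\infty$ by Fatou's lemma. In that case (\ref{band}) gives
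\begin{equation}
\sigma_T(Q^2)=\frac{m_V^2}{Q^8}
\left[\int_0^{Q^2}dQ'^2\,Q'\sqrt{\sigma_L(Q'^2)}\right]^2\left[1+O(1/I)\right].
\label{law}
\end{equation}
The coefficient and the error bound are independent of the meson and of the
target. The end-point contribution, which is singular in collinear factorisation,
is given by an integral of the longitudinal amplitude.

For any target, $I\ge1$ because $\ell$ decreases, so that (\ref{band}) implies
$Z\ge I/2$. Hence $Q^2\tau\ge\frac12G(Q_0^2)\ln(Q^2/Q_0^2)$, and $Q^8\sigma_T$ grows
at least like $\ln^2Q^2$. The conclusion of \cite{RC} that $\sigma_T$ does not
behave like $1/Q^8$ is thus correct. By (\ref{Rbound}), however, $R$ grows at least
like $Q^2/\ln^2Q^2$.

For the proton form factor of \cite{RC}, $\cal F$ tends to a constant at large
$\kappa$. We can write
\begin{equation}
G=\int dv\,\frac{\phi(v)}{w}\,\Gamma(wQ^2),\qquad
\Gamma(x)=\int d\mu\,\frac{\kappa^2x}{\kappa^2+x}\sim C\ln x .
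\end{equation}
As $\Gamma$ is increasing, dominated convergence gives $G\propto\ln Q^2$
asymptotically. Then $I\sim\frac12\ln Q^2$ and
\begin{equation}
\sigma_T\propto\frac{\ln^4Q^2}{Q^8},\qquad R\sim\frac{4Q^2}{m_V^2\ln^2Q^2}.
\end{equation}

For a constant anomalous dimension, $G\propto Q^{2\gamma}$ with $0<\gamma<1$, one
has $I=1/\gamma$. Every distribution amplitude then gives $Z-1/\gamma$ between
$-0.5$ and $0.89$. For the asymptotic one, (\ref{r2}) gives $(1-\gamma)/2$. The
estimate of \cite{MRT,IK} corresponds to the value 1, slightly outside the allowed
interval. In \cite{IK} this comes from evaluating the gluon density at the scale
$uQ^2$ before integrating over dipole sizes.

\subsection{Fermi motion}

Near the end-points the dipoles are large, and the size of the meson matters. To
include it, multiply $\Psi_\lambda$ by any profile $\Theta_\lambda(z,r)$ such that
$|1-\Theta_\lambda|\le C\min(1,p_F^2r^2)$, where $p_F$ is the Fermi momentum. We
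assume $\phi\le Cu$, so that $g$ is bounded. With $\epsilon^2=uQ^2$,
\begin{equation}
\ell=\int dz\,\phi\,\epsilon^2\!\int dr\,rK_0(\epsilon r)\,\sigma\Theta_0,\qquad
\tau=\frac12\int dz\,g\,\epsilon^3\!\int dr\,r^2K_1(\epsilon r)\,\sigma\Theta_+ .
\end{equation}
The effect of the profiles is controlled by
\begin{equation}
\Sigma=\int_0^\infty\frac{dr}{r^3}\,\sigma(r)\min(1,p_F^2r^2).
\end{equation}
This is finite if $\sigma$ vanishes like a power at small $r$ and grows at most
logarithmically at large $r$.

Because $x^4K_0(x)$ is bounded, $Q^2\ell$ changes by at most $C\Sigma$. Because
$\int_0^\infty dQ^2\,\epsilon^2K_0(\epsilon r)=8/(ur^4)$, the same holds for
$\int_0^{Q^2}\ell\,dQ'^2$. For $\tau$, we use the fact that $xK_1(x)$ decreases and
that $z/2\le u\le z$ for $z\le1/2$. Extending the $z$ integral to infinity then
gives $Q^2\int dz\,\epsilon^3rK_1(\epsilon r)\le C/r^4$, so that $Q^2\tau$ also
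changes by at most $C\Sigma$. The amplitudes with Fermi motion therefore satisfy
\begin{equation}
\left|Q^2\tau-\int_0^{Q^2}dQ'^2\,\ell\right|\le\left(\ln4-\tfrac12\right)Q^2|\ell|+C\Sigma .
\end{equation}
Since the integral diverges as $Q^2\to\infty$, the asymptotic law (\ref{law}) is
unchanged.

\subsection{Three-parton contributions}

The complete twist-three impact factor for two-gluon exchange is Eq.~(38) of
\cite{Anikin}. It modifies $\tau$ in two ways. First, $g$ is replaced by
\begin{equation}
g_3=-\frac{(z-\zb)\varphi_1^T+\varphi_A^T}{2u},
\end{equation}
where $\varphi_1^T$ and $\varphi_A^T$ are the full two-body twist-three
distributions. Second, a term $\frac12\int d\mu\,t_3(\alpha)$ is added, with
$\alpha=\kappa^2/Q^2$. Let $x_1,x_2,x_3$ be the fractions of the quark, antiquark
and gluon, and $c_N=N_c/C_F$. After regrouping,
\begin{align}
t_3=\int dx_1dx_2\,\Bigg\{&\frac{\alpha x_1\bar x_1}{\alpha+x_1\bar x_1}
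\left[\frac{2-c_N}{\alpha\bar x_3+x_1x_2}-\frac{c_N}{\alpha\bar x_2+x_1x_3}\right]{\cal M}
\nonumber\\
-\Bigg[\frac{2\alpha}{\bar x_1(\alpha+x_1\bar x_1)}
&+\frac{c_N\,\alpha}{\alpha\bar x_1+x_2x_3}
+\frac{(2-c_N)\,x_1^2\,\alpha}{(\alpha+x_1\bar x_1)(\alpha\bar x_3+x_1x_2)}\Bigg]{\cal S}\Bigg\}.
\end{align}
We use the standard truncated conformal expansions \cite{BBKT,Anikin}. The
three-parton distributions $\cal M$ and $\cal S$ are then polynomials divisible by
$x_1x_2x_3$, and $g$ and $g_3$ are polynomials symmetric in $z\leftrightarrow\zb$.

Using $\bar x_1=x_2+x_3$, one sees that each coefficient of $\cal M$ or $\cal S$ is
bounded by $C\min(1,\alpha)/x_1x_2x_3$. Hence $|t_3|\le C\min(1,\alpha)$. Next
define $\eta=g_3(0)/g(0)$. Then $|g_3-\eta g|\le Cu$, and $f(x)\le\min(1,2/x)$
gives
\begin{equation}
\int dz\,|g_3-\eta g|\,f(u/\alpha)\le C\min(1,\alpha).
\end{equation}
Finally, for $\phi\ge0$ the kernel of $\ell$ is at least
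$\alpha/(\alpha+\frac14)\ge\frac45\min(1,\alpha)$. The complete amplitude thus
differs from $\eta$ times the WW one by at most $C\ell$, and (\ref{band}) becomes
\begin{equation}
|Z-\eta I|\le C,
\label{eta}
\end{equation}
with a constant that depends on the meson but not on the target.

The three-parton terms therefore multiply (\ref{law}) by $\eta^2$ and do not
restore a plateau at large $Q^2$. Equations (2.25)--(2.28) of \cite{Boussarie} give
\begin{equation}
\eta=1+\frac{5\left[84\,\zeta_3^V+(16-3\,\omega^A_{\{1,0\}})\,\zeta_3^A\right]}{12\,(1+a_2)},
\end{equation}
where $\zeta_3^{V,A}=f_3^{V,A}/f_V$ are the three-parton couplings and $a_2$ is the
second Gegenbauer moment of $\phi$. This tends to 1 at large factorisation scale,
but the correction is sizeable for the sum-rule parameters at 1~GeV \cite{BBKT}.

\section{Conclusion}

At leading order, the transverse cross section is largely fixed by the
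longitudinal one. For the lowest Fock state, the sharp bounds (\ref{main}) hold for
all non-negative distribution amplitudes and gluon densities, and they forbid a
plateau of $\sigma_L/\sigma_T$ below $Q^2/4m_V^2$. They replace the $1/Q^4$
behaviour of \cite{RC} by the law (\ref{law}). For the asymptotic distribution
amplitude, (\ref{r1})--(\ref{r3}) give all the transverse-photon amplitudes at
every $t$.

The sharp constants and the non-forward identities are exact properties of the
twist-three WW amplitudes. With a general Fermi motion or with three-parton terms
we have established only the weaker statements of Sections 6.3 and 6.4, treating
each effect separately. Quark masses were kept only in Section 2. Radiative
corrections to the impact factor and skewness are not included, and we do not claim
a factorisation theorem for $\sigma_T$. A measured violation of (\ref{Rbound}) at
small $x$ and $t$ would have to come from effects of this kind, since no change of
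a non-negative gluon density or distribution amplitude could account for it.

\end{document}
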